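\documentclass[oneside,english]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Brackets of first integrals and integrability]{Brackets of first integrals and integrability for geodesically equivalent Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bucataru attached $n-1$ first integrals to a pair of geodesically equivalent Finsler metrics in dimension $n$. Using explicit brackets, we extend them to a family that can contain $2n-2$ independent functions, the largest possible number. We show that, unlike in the Riemannian case, the original integrals need not commute when $n\geq 3$. Nevertheless, on a closed $3$-manifold their independence forces the geodesic flow to be integrable. This follows from a criterion, valid in every dimension, that uses a sharp number of integrals. For $n\geq 4$, independence is compatible with hyperbolic dynamics on compact level sets.
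\end{abstract}

\maketitle

\section{Introduction}

The theorem of Matveev and Topalov on geodesically equivalent Riemannian metrics has two parts, \cite{MT98, TM03}. Such metrics produce first integrals, and these integrals commute, so that the geodesic flow is integrable when they are independent. Bucataru carried the first part over to Finsler geometry in \cite{B22}. In this work we enlarge his family of integrals and we study the second part.

Let $F$ and $\widetilde{F}$ be Finsler metrics on a connected manifold $M$ of dimension $n\geq 3$, with positive definite metric tensors $g_{ij}$, $\widetilde{g}_{ij}$ and angular metrics $h_{ij}=FF_{y^iy^j}$, $\widetilde{h}_{ij}=\widetilde{F}\widetilde{F}_{y^iy^j}$. We assume that they are projectively related, that is, they have the same oriented unparameterised geodesics. Set
\begin{equation}\label{cp}
\mathcal{H}^i_j=\frac{F}{\widetilde{F}}g^{ik}\widetilde{h}_{kj},\qquad \det\left(\mathcal{H}^i_j+\Lambda\delta^i_j\right)=\Lambda^n+\sum_{\alpha=1}^{n-1}f_\alpha\Lambda^\alpha .
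\end{equation}
By \cite[Theorem 1.1]{B22}, the functions $f_1,\dots,f_{n-1}$ are first integrals for the geodesic spray $S$ of $F$. For us, first integrals are smooth and $0$-homogeneous. They are therefore functions on the projective sphere bundle $SM$, or on an invariant open subset of it, and at most $2n-2$ of them can be independent.

For two first integrals $u,w$ and an integer $k\geq 0$ we define
\begin{equation}\label{br}
\{u,w\}_k=F\,(\mathcal{H}^k)^i_l\,g^{lj}\left(\frac{\partial u}{\partial y^j}\frac{\delta w}{\delta x^i}-\frac{\delta u}{\delta x^j}\frac{\partial w}{\partial y^i}\right),
\end{equation}
where $\delta/\delta x^i$ are the horizontal derivatives of $F$. For $k=0$ this is the canonical Poisson bracket, multiplied by $F$.

\begin{thm}\label{thm1}
\begin{itemize}
\item[i)] The brackets \eqref{br} of first integrals are first integrals. In particular, so are the functions $\{f_\alpha,f_\beta\}_k$ and all iterated brackets of the $f_\alpha$.
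\item[ii)] Let $F$ be the round metric on $S^n$, $n\geq 3$. For a $C^\infty$-open and dense set of metrics $\widetilde{F}$ in its projective class, there is a point at which
\[
\{f_\alpha,f_\beta\}_0\neq 0\quad\text{for all }\alpha\neq\beta,
\]
and at which $2n-2$ of the functions $f_\alpha$, $\{f_\alpha,f_\beta\}_k$, $0\leq k\leq n-2$, are independent. This set contains real-analytic reversible metrics arbitrarily close to $F$.
\end{itemize}
\end{thm}

Thus the brackets reach the optimal number of integrals, while the involutivity theorem of Matveev and Topalov fails in every dimension $n\geq 3$. Integrability can still hold, in the non-commutative sense of Mishchenko and Fomenko, \cite{MF78, J11}.

We call the geodesic flow \emph{integrable} on an invariant open set $U\subset SM$ if a dense subset of $U$ is a union of invariant open sets of the form $\mathbb{T}^l\times D$, with $D$ a ball, in which the tori are isotropic for the Hilbert $2$-form and the flow is $(\vartheta,b)\mapsto(\vartheta+t\varpi(b),b)$, with $\varpi$ smooth. We denote by $\Pi$ the $g$-orthogonal complement of $y$ in $T_xM$. It is preserved by $\mathcal{H}$.

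\begin{thm}\label{thm2}
\begin{itemize}
\item[i)] If $M$ is closed, $n=3$, and $f_1,f_2$ are independent on a dense set, then the geodesic flow is integrable on $SM$.
\item[ii)] More generally, let $n\geq 3$ and let $U\subset SM$ be an invariant open set on which $2n-4$ first integrals define a proper submersion onto an open subset of $\mathbb{R}^{2n-4}$. Assume that no constant is an eigenvalue of $\mathcal{H}|_\Pi$ throughout a non-empty open subset of $U$. Then the flow is integrable on $U$. Moreover, it has $n-1$ smooth commuting first integrals on $U$ that are independent on a dense open set.
\item[iii)] For every $n\geq 4$ there is a real-analytic projectively related pair with the following properties. The functions $f_1,\dots,f_{n-1}$ are independent on a dense open set. On an invariant open set $U$ they are among $2n-5$ first integrals that define a proper submersion. Every orbit in $U$ has a positive Lyapunov exponent, so the flow is not integrable on any non-empty invariant open subset of $U$.
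\end{itemize}
\end{thm}

For $n=4$, the submersion in iii) is $(f_1,f_2,f_3)$ itself. Hence compact regular level sets of Bucataru's integrals guarantee integrability in dimension $3$, but not in dimension $4$. The manifolds in iii) are not closed, and we do not know whether i) extends to closed manifolds of dimension $n\geq 4$. In that setting we prove the following weaker statement, which needs no additional integrals.

\begin{thm}\label{thm3}
Let $M$ be closed and let $\mathcal{R}\subset SM$ be the set where the matrix $(\partial f_\alpha/\partial y^i)$ has rank $n-1$. Let $\mu$ be an invariant probability measure such that $\mu$-almost every orbit meets $\mathcal{R}$. Then all Lyapunov exponents vanish $\mu$-almost everywhere, and $\mu$ has zero entropy. If the metrics are real-analytic and $\mathcal{R}\neq\emptyset$, this applies to the normalised Liouville measure.
\end{thm}

Our starting point, the comparison of two invariant $2$-forms, goes back to Tabachnikov, \cite{T99}, and is also the basis of \cite{B22}. The geodesic invariance of $\mathcal{H}$ is established in \cite{BC23}. The only earlier result on involutivity that we know for these integrals in the non-Riemannian case is an example in \cite{BCC22}, where two integrals of this type commute. Sarlet raised the involutivity problem for a different family of Finslerian integrals in \cite{S07}. For strictly non-proportional Riemannian pairs, Kruglikov and Matveev proved that even the topological entropy vanishes, \cite{KM06}.

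\section{Projectively equivalent Finsler metrics and their recursion operator}

We identify $SM$ with $\{F=1\}$ and consider the Hilbert forms
\[
\theta=d_JF=F_{y^i}dx^i,\qquad \omega=d\theta,\qquad \widetilde{\omega}=dd_J\widetilde{F}.
\]
The form $\theta$ is a contact form with Reeb field $S$. The Rapcs\'ak equations give, \cite[Section 2]{B22},
\begin{equation}\label{rap}
i_S\widetilde{\omega}=0,\qquad \omega=\frac{1}{F}h_{ij}\,\delta y^i\wedge dx^j,\qquad \widetilde{\omega}=\frac{1}{\widetilde{F}}\widetilde{h}_{ij}\,\delta y^i\wedge dx^j .
\end{equation}
We call a tensor \emph{invariant} if its Lie derivative along $S$ vanishes. The forms $\theta$, $\omega$ and $\widetilde{\omega}$ are invariant.

The contact distribution $\xi=\ker\theta$ consists of the vectors $(a,b)=a^i\delta/\delta x^i+b^i\partial/\partial y^i$ with $a,b\in\Pi$, and
\[
\omega\left((a,b),(a',b')\right)=g(b,a')-g(b',a).
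\]
The symbol $\perp$ will refer to this symplectic form on $\xi$. We define the recursion operator $R:\xi\to\xi$ and, for a first integral $u$, the section $X_u$ of $\xi$ by
\[
\widetilde{\omega}(X,Y)=\omega(RX,Y),\qquad \omega(\cdot,X_u)=du .
\]
Note that $\omega(RX,Y)=\omega(X,RY)$ and $\mathcal{L}_{X_u}\omega=0$.

\begin{lem}\label{lemR}
The operator $R$ and the vector fields $R^kX_u$ are invariant, and
\begin{equation}\label{Rbr}
R(a,b)=(\mathcal{H}a,\mathcal{H}b),\qquad \{u,w\}_k=dw(R^kX_u)=\omega(R^kX_u,X_w).
\end{equation}
\end{lem}

\begin{proof}
Both $R$ and $X_u$ are uniquely determined by invariant tensors, so they are invariant. The formula for $R$ follows from \eqref{rap} and \eqref{cp}. Since $u$ is $0$-homogeneous and $S(u)=0$, the vectors $g^{ij}\partial u/\partial y^j$ and $g^{ij}\delta u/\delta x^j$ belong to $\Pi$. Therefore
\[
X_u=\left(g^{ij}\frac{\partial u}{\partial y^j},\,-g^{ij}\frac{\delta u}{\delta x^j}\right),
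\]
and $dw(R^kX_u)$ is the expression \eqref{br} for $F=1$.
\end{proof}

The tensor $\mathcal{H}$ is $g$-symmetric and $\mathcal{H}y=0$. Thus $f_\alpha$ is the elementary symmetric function of degree $n-\alpha$ in the real eigenvalues $\lambda_1,\dots,\lambda_{n-1}$ of $\mathcal{H}|_\Pi$. Where these are simple, they are smooth functions of the $f_\alpha$, and $\xi$ is the $\omega$-orthogonal sum of the eigenplanes $E_b$ of $R$. The plane $E_b$ is spanned by $(e_b,0)$ and $(0,e_b)$, where $e_b$ is a unit eigenvector of $\mathcal{H}$ for $\lambda_b$. The projection onto $E_b$ is
\begin{equation}\label{proj}
\pi_b=\prod_{c\neq b}\frac{R-\lambda_c}{\lambda_b-\lambda_c}.
\end{equation}

\section{Invariant vector fields on the level sets of first integrals}

Throughout this section we work under the hypotheses of Theorem \ref{thm2} ii), and $u=(u_1,\dots,u_{2n-4})$ is the given proper submersion.

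Let $\mathcal{A}$ be the algebra of \emph{all} first integrals on $U$. For $v\in U$, let $\nu(v)$ be the dimension of $\{dw(v): w\in\mathcal{A}\}$, and let $K_v\subset\xi_v$ be the common kernel of these covectors. Then
\[
\dim K_v=2n-2-\nu(v)\leq 2,\qquad K_v^\perp=\{X_w(v):w\in\mathcal{A}\}.
\]
We denote by $O_l$ the interior of $\{\nu=l\}$. Since $\nu$ is lower semicontinuous, $O_{2n-4}\cup O_{2n-3}\cup O_{2n-2}$ is dense in $U$.

If we multiply an invariant vector field on $U$ by a compactly supported function of $u$, it stays invariant and becomes complete. We can do this without changing it near a given fibre of $u$, and we will do so tacitly. Its flow then commutes with the geodesic flow, so it preserves $\mathcal{A}$ and each set $O_l$.

\begin{lem}\label{lemC}
Let $u'=(u_1,\dots,u_l)$ extend $u$ by elements of $\mathcal{A}$. Let $P$ be a connected component of a regular fibre of $u'$, and $C$ a connected component of $P\cap O_l$.
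\begin{itemize}
\item[a)] Near each point of $C$, every $w\in\mathcal{A}$ is a function of $u'$. In particular, $w$ is constant on $\overline{C}$.
\item[b)] If an invariant vector field is tangent to $P$ along $C$, its flow preserves $C$.
\item[c)] If finitely many such fields span $TP$ at every point of $\overline{C}$, then $C=P$.
\end{itemize}
\end{lem}

\begin{proof}
Near $C$ we have $\nu=l$, so $dw$ is a combination of $du_1,\dots,du_l$. This proves a).

Consider a trajectory that starts in $C$. The set of times at which it lies in $C$ is open, by tangency. It is also closed, because the trajectory stays in $O_l$ and $C$ is closed in $O_l$. This proves b).

For c), note that the flows preserve $\overline{C}\subset P$. Applied to a point $z\in\overline{C}$, their compositions cover a neighbourhood of $z$ in $P$. One of these compositions takes $z$ into $C$, and then $z\in C$ by b). Hence $C$ is open and closed in $P$.
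\end{proof}

The next lemma is the place where the second metric is used.

\begin{lem}\label{lemiso}
The form $\omega$ vanishes on $K$ at every point of $O_{2n-4}$.
\end{lem}

\begin{proof}
Write $X_i=X_{u_i}$ and $L=\xi\cap\ker du$. Then $L$ is a field of planes, $L^\perp$ is spanned by the $X_i$, and $L=K$ on $O_{2n-4}$. The plane $L$ is symplectic exactly where the first integral $\Delta=\det\left(\omega(X_i,X_j)\right)$ is non-zero. Suppose that the open set $O'=O_{2n-4}\cap\{\Delta\neq 0\}$ is not empty.

On $\{\Delta\neq 0\}$ we have $\xi=L\oplus L^\perp$. There we define a first integral $c$ and invariant vector fields $Y_i$ by
\[
\widetilde{\omega}|_L=c\,\omega|_L,\qquad Y_i\in L,\qquad RX_i-Y_i\in L^\perp .
\]
Take $v_0\in O'$, and let $P$ and $C$ be the sets of Lemma \ref{lemC}, for $u'=u$, that contain $v_0$. The manifold $P$ is closed and $3$-dimensional, with $TP=\mathbb{R}S\oplus L$. Since $\Delta$ is a non-zero constant on $\overline{C}$, multiplication by a cut-off function of $\Delta$ extends $c$ and $Y_i$ to $U$ without changing them near $\overline{C}$.

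\emph{Step 1: $c$ is locally constant on $O'$.} For the forms pulled back to $C$ we have
\begin{align*}
\mathcal{L}_{Y_i}(\theta\wedge\omega)&=-d(\theta\wedge i_{Y_i}\omega)\stackrel{(a)}{=}\theta\wedge d(i_{Y_i}\omega)\\
&\stackrel{(b)}{=}\theta\wedge\mathcal{L}_{X_i}\widetilde{\omega}\stackrel{(c)}{=}X_i(c)\,\theta\wedge\omega .
\end{align*}
The three marked equalities hold for the following reasons.

(a) The $3$-form $\omega\wedge i_{Y_i}\omega$ is annihilated by $S$, so it vanishes on $P$.

(b) The $1$-forms $i_{Y_i}\omega$ and $i_{X_i}\widetilde{\omega}$ agree on $\mathbb{R}S\oplus L$, and $\widetilde{\omega}$ is closed.

(c) Near each point of $C$, the first integrals $X_i(u_j)$ are functions of $u$. Hence the local flow of $X_i$ maps fibres of $u$ to fibres of $u$. The form $\widetilde{\omega}-c\,\omega$ pulls back to zero on these fibres, and so does its Lie derivative along $X_i$. Finally, $\mathcal{L}_{X_i}\omega=0$.

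The first integral $X_i(c)$ is constant on $C$. The flow of $Y_i$ maps $C$ onto itself, and $C$ has finite, non-zero volume for $\theta\wedge\omega$. Therefore $X_i(c)=0$ on $C$. Since $dc$ also vanishes on $TC$, we get $dc(v_0)=0$. The point $v_0\in O'$ was arbitrary.

\emph{Step 2: the fields $Y_i$ span $L$ at some point of $O'$.} By Step 1 and the hypothesis on the eigenvalues, we can choose $v_0\in O'$ at which $c$ is not an eigenvalue of $R$. If the $Y_i(v_0)$ do not span $L$, there is a non-zero $Z\in L$ such that, for all $i$,
\[
0=\omega(Z,Y_i)=\omega(Z,RX_i)=\omega(RZ,X_i).
\]
Then $RZ\in L$, and $\widetilde{\omega}|_L=c\,\omega|_L$ gives $RZ=cZ$, which is excluded. After renumbering, we may assume that $\omega(Y_1,Y_2)\neq 0$ at $v_0$.

\emph{Step 3: a new first integral.} The first integral $\omega(Y_1,Y_2)$ is constant on $\overline{C}$. Thus $S,Y_1,Y_2$ frame $TP$ along $\overline{C}$, and $C=P$ by Lemma \ref{lemC}. The geodesic flow preserves the Riemannian metric on $P$ for which this frame is orthonormal. Its closure in the isometry group of $P$ is a torus $T$, which preserves $\theta|_P$.

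If $T$ acted transitively, $\theta|_P$ would be a translation-invariant form on a torus, hence closed. This is impossible, since $\omega|_L\neq 0$. By averaging, we find a non-constant smooth $T$-invariant function $w_0$ on $P$.

Let $\psi^i$ be the flow of $X_i$. The fields $X_i$ span a complement of $TP$, so for a small ball $D\subset\mathbb{R}^{2n-4}$ the map
\[
D\times P\to U,\qquad (t,z)\mapsto\psi^1_{t_1}\circ\dots\circ\psi^{2n-4}_{t_{2n-4}}(z),
\]
is a diffeomorphism onto a neighbourhood of $P$. It conjugates the geodesic flow to a flow that acts only on the factor $P$. If $\chi$ has compact support in $D$ and $\chi(0)=1$, then $\chi(t)w_0(z)$ extends by zero to an element of $\mathcal{A}$. This element is not constant on $C=P$, contrary to Lemma \ref{lemC} a).
\end{proof}

\section{Projective deformations of Riemannian metrics}

In this section $F=|y|$ is a Riemannian metric. We say that a smooth, positively $1$-homogeneous function $G$ on $TM\setminus\{0\}$ is \emph{admissible} if the geodesics of $F$ solve its Euler--Lagrange equations. Admissible functions form a vector space. We write $\mathcal{H}_G$ for the fibre Hessian of $G$ at unit vectors, viewed as an operator on $\Pi$.

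If $G$ is admissible and $G/F$ and $\mathcal{H}_G$ are bounded, then $\widetilde{F}=F+\varepsilon G$ is a Finsler metric for small $\varepsilon$. It is projectively related to $F$, and
\begin{equation}\label{eps}
\mathcal{H}|_\Pi=\operatorname{Id}+\varepsilon\mathcal{H}_G .
\end{equation}

Our building blocks are of the same type as the general $(\alpha,\beta)$-metrics with a closed conformal $1$-form studied by Yu and Zhu, \cite{YZ11}. Let $\rho$ be a function on $M$ with $\nabla^2\rho=-\rho g$. Then $\kappa=\rho^2+|\nabla\rho|^2$ is constant. For a unit vector $y$ we set
\[
\tau=d\rho(y),\qquad N=\nabla\rho-\tau y\in\Pi,\qquad s=|N|^2=\kappa-\rho^2-\tau^2 .
\]
For a real polynomial $p$ we define $G_{\rho,p}=|y|\,\Phi\left(\rho,d\rho(y)/|y|\right)$, where
\[
\Phi(\rho,\tau)=p(\kappa-\rho^2)+2\int_0^\tau(\tau-\sigma)\,p'(\kappa-\rho^2-\sigma^2)\,d\sigma .
\]
The function $\Phi$ is a polynomial, even in $\tau$. Hence $G_{\rho,p}$ is reversible, and it is real-analytic if $g$ and $\rho$ are.

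\begin{lem}\label{lemG}
The function $G=G_{\rho,p}$ is admissible, and
\begin{equation}\label{HG}
\mathcal{H}_G=p(s)\operatorname{Id}+2p'(s)\,N\otimes N .
\end{equation}
Both $G/F$ and $\mathcal{H}_G$ are bounded.
\end{lem}

\begin{proof}
We have $\Phi_{\tau\tau}=2p'(s)$ and $\Phi-\tau\Phi_\tau=p(s)$. At a unit vector, the fibre gradient of $G$ is $p(s)y+\Phi_\tau\nabla\rho$. Differentiating it along $\Pi$ gives \eqref{HG}.

Along a unit speed geodesic we have $\dot\rho=\tau$ and $\dot\tau=-\rho$, so $s$ is constant. The covariant derivative of the fibre gradient and the horizontal gradient of $G$ are, respectively,
\[
(\tau\Phi_{\tau\rho}-\rho\Phi_{\tau\tau})\nabla\rho-\rho\Phi_\tau y\qquad\text{and}\qquad\Phi_\rho\nabla\rho-\rho\Phi_\tau y .
\]
They are equal, because $\Phi_\rho-\tau\Phi_{\tau\rho}=-2\rho p'(s)=-\rho\Phi_{\tau\tau}$. These are the Euler--Lagrange equations. Boundedness follows from $\rho^2+\tau^2+|N|^2=\kappa$.
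\end{proof}

On the unit sphere $S^n\subset\mathbb{R}^{n+1}$ we can take $\rho=\langle a,x\rangle$, for any $a\in\mathbb{R}^{n+1}$. Let $\mathcal{G}$ be the span of the resulting functions $G_{\rho,p}$. For any admissible $G$ on $S^n$, we define $R$, the $f_\alpha$ and the brackets using $\mathcal{H}_G$ in place of $\mathcal{H}|_\Pi$. By \eqref{eps}, the statements of Section 2 about these objects remain valid.

\begin{lem}\label{lemjet}
Let $n\geq 3$ and fix a unit vector $v_0=(x_0,y_0)$ tangent to $S^n$.
\begin{itemize}
\item[a)] For some $G\in\mathcal{G}$ we have $\{f_\alpha,f_\beta\}_0(v_0)\neq 0$ for all $\alpha\neq\beta$.
\item[b)] For some $G\in\mathcal{G}$, the differentials of the functions $f_\alpha$ and $\{f_\alpha,f_\beta\}_k$, $0\leq k\leq n-2$, span $\xi^*_{v_0}$.
\end{itemize}
\end{lem}

\begin{proof}
We write $O(j)$ for terms that vanish to order at least $j$ at $v_0$. Let $e\in\Pi_{v_0}=\{x_0,y_0\}^\perp$. For $a=e+x_0$ we have $N(v_0)=e$ and $s-s(v_0)=-2\langle e,x\rangle+O(2)$. For $a=e+y_0$ the same holds with $\langle e,y\rangle$ in place of $\langle e,x\rangle$. In \eqref{HG} we take for $p$ a multiple of $(s-s(v_0))^{j+1}$. This gives, for each $j\geq 0$, elements of $\mathcal{G}$ with
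\begin{equation}\label{jets}
\mathcal{H}_G=\langle e,x\rangle^j\,e\otimes e+O(j+1),\qquad\text{or}\qquad\mathcal{H}_G=\langle e,y\rangle^j\,e\otimes e+O(j+1),
\end{equation}
where $e$ is extended by orthogonal projection onto $\Pi$.

Fix an orthonormal basis $e_1,\dots,e_{n-1}$ of $\Pi_{v_0}$, and set $q_b=\langle e_b,x\rangle$, $z_b=\langle e_b,y\rangle$. At $v_0$, the covectors $dq_b,dz_b$ form the basis of $\xi^*$ dual to $(e_b,0),(0,e_b)$. Using \eqref{jets} with $j=0$, we arrange that $\mathcal{H}_G(v_0)=\sum_b b\,e_b\otimes e_b$. The eigenvalues $\lambda_b$ are then simple near $v_0$.

Adding a term of the first kind in \eqref{jets}, with $j=1$, does not change $\mathcal{H}_G(v_0)$. It adds $\langle e,e_b\rangle^2\,d\langle e,x\rangle$ to $d\lambda_b(v_0)$. The choice $e=e_c$ adds $dq_c$ to $d\lambda_c$ only. For $b\neq c$, the difference of the choices $e=e_b+e_c$ and $e=e_b-e_c$ adds $2dq_c$ to $d\lambda_b$ and to $d\lambda_c$, and nothing to the other differentials. The same holds for $dz_c$. Consequently, the covectors $d\lambda_b(v_0)\in\xi^*$ can be prescribed arbitrarily, and so can the covectors $df_\alpha(v_0)$. Taking $df_\alpha=dz_1+\alpha\,dq_1$, we get $\{f_\alpha,f_\beta\}_0(v_0)=\beta-\alpha$. This proves a).

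For b), we prescribe $d\lambda_b(v_0)=dz_b$, so that $X_{\lambda_b}(v_0)=(e_b,0)$. For each $b$ we choose an index $b'\neq b$, and we set
\[
J_b=d\lambda_{b'}\left(\pi_bX_{\lambda_b}\right).
\]
By \eqref{Rbr} and \eqref{proj}, near $v_0$ each $J_b$ is a smooth function of the $f_\alpha$ and of the brackets listed in b).

Now replace $G$ by $G+tG'$. Here $G'$ is the sum of the terms of the first kind in \eqref{jets}, with $j=2$, over all $e=e_b\pm e_c$, $b<c$. The projections $\pi_b$ change by $O(2)$, and $\lambda_b$ changes by $tA_b+O(3)$, where
\[
A_b=2\sum_{c\neq b}\left(q_b^2+q_c^2\right).
\]
Therefore $J_b$ changes by
\[
t\,dA_{b'}\left(\pi_bX_{\lambda_b}\right)+t\,d\lambda_{b'}\left(\pi_bX_{A_b}\right)+O(2)=4t\,q_b+O(2),
\]
where $X_{A_b}\in\xi$ is determined by $dA_b|_\xi$. The second term on the left is $O(2)$, since both $d\lambda_{b'}\circ\pi_b$ and $X_{A_b}$ vanish at $v_0$. So $dJ_b(v_0)$ changes by $4t\,dq_b$, while $d\lambda_b(v_0)=dz_b$ is unchanged. For large $t$, these $2n-2$ covectors are independent.
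\end{proof}

\section{Proofs of the theorems and some particular cases}

\subsection*{Proof of Theorem \ref{thm1}}
By Lemma \ref{lemR}, $\{u,w\}_k$ is an invariant $1$-form evaluated on an invariant vector field. This proves i).

For ii), select $2n-2$ functions that are independent at $v_0$ for the element of $\mathcal{G}$ given by Lemma \ref{lemjet} b). For an admissible $G$, let $\mathcal{P}(G)$ be the Jacobian of the selected functions on $\xi_{v_0}$, multiplied by $\prod_{\alpha<\beta}\{f_\alpha,f_\beta\}_0(v_0)$. Each factor is a homogeneous polynomial in the $2$-jet of $\mathcal{H}_G$ at $v_0$. By Lemma \ref{lemjet}, none of the factors vanishes identically on $\mathcal{G}$. Hence $\mathcal{P}(G)\neq 0$ for some $G\in\mathcal{G}$.

Any metric $\widetilde{F}$ in the projective class of $F$ is admissible, and $\mathcal{H}_{\widetilde{F}}=\mathcal{H}|_\Pi$. The polynomial $\varepsilon\mapsto\mathcal{P}(\widetilde{F}+\varepsilon G)$ has leading coefficient $\mathcal{P}(G)$, so it is non-zero for all small $\varepsilon\neq 0$. Thus the open condition $\mathcal{P}\neq 0$ is dense in the projective class. The metrics $F+\varepsilon G$ are real-analytic and reversible. \qed

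\subsection*{Proof of Theorem \ref{thm2} ii)}
We use the notation of Section 3. The space $K$ is isotropic on each $O_l$: by Lemma \ref{lemiso} for $l=2n-4$, and because $\dim K\leq 1$ otherwise.

Take $v_0\in O_l$ and extend $u$ to $u'=(u_1,\dots,u_l)$, with components in $\mathcal{A}$ that are independent at $v_0$. By Sard's theorem, after an arbitrarily small move of $v_0$, the fibre of $u'$ through $v_0$ is regular. It is compact, since $u$ is proper. Let $P$ and $C$ be the sets of Lemma \ref{lemC} that contain $v_0$, and put $r=2n-2-l$.

Since $K\subset K^\perp$, there are linear combinations $w_1,\dots,w_r$ of the $u_i$, with constant coefficients, such that the $X_{w_j}(v_0)$ form a basis of $K_{v_0}$. The first integrals $X_{w_j}(u_i)$ vanish at $v_0$, hence on $\overline{C}$. As the fibre is regular, $S,X_{w_1},\dots,X_{w_r}$ frame $TP$ along $\overline{C}$. Lemma \ref{lemC} gives $P=C\subset O_l$.

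It follows that a neighbourhood of $P$ in $O_l$ is fibred by $u'$ into compact connected manifolds tangent to $\mathbb{R}S\oplus K$. They are isotropic. The brackets $\{u_i,u_j\}_0$ are functions of $u'$, and they define a Poisson structure of constant corank $r$ on the base. Choose local Darboux coordinates $c_1,\dots,c_r$, $p_i,q_i$, $1\leq i\leq n-1-r$, centred at $u'(P)$, in which the $c_j$ are Casimir functions. The fields $S,X_{c_1},\dots,X_{c_r}$ commute and frame the fibres. As in the Liouville--Arnold theorem, the fibres are tori, and there are angle coordinates in which the flow is linear. The tori $P$ obtained in this way meet every non-empty open subset of $U$. Hence the flow is integrable on $U$.

For the commuting integrals we use the cut-off construction of Bolsinov and Jovanovi\'c, \cite{BJ03}. The $n-1$ functions $c_j^2$ and $p_i^2+q_i^2$ commute. Let $I$ be their sum. On a small tube $\{I<\varepsilon\}$ around $P$ we multiply them by $\exp\left(1/(I-\varepsilon)\right)$, and we extend them by zero. The new functions are smooth commuting first integrals, independent on a dense open subset of the tube.

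The tori are the leaves of $\mathbb{R}S\oplus K$, so they do not depend on our choices. Therefore a maximal family of disjoint tubes has dense union in $U$. We add the corresponding $(n-1)$-tuples of functions, with positive coefficients that decrease fast enough for $C^\infty$ convergence. \qed

\subsection*{Proof of Theorem \ref{thm2} i)}
If a constant $c$ is an eigenvalue of $\mathcal{H}|_\Pi$ on an open set, then $f_1-cf_2+c^2=0$ there, contrary to independence. The critical values of $f=(f_1,f_2)$ form a closed, nowhere dense set, and $f$ is a submersion on a dense open set. So the preimage $U$ of the regular values is open, invariant and dense. On $U$, the map $f$ is a proper submersion onto its image. Since $2n-4=2$, part ii) applies. \qed

\subsection*{Proof of Theorem \ref{thm2} iii)}
Let $m=n-2\geq 2$, let $B$ be the open unit ball of $\mathbb{R}^m$, and let $\Sigma$ be a closed hyperbolic surface. On $M=B\times\Sigma$ we consider the Riemannian metric
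\[
g=|dx|^2+\frac{\langle x,dx\rangle^2}{1-|x|^2}+(1-|x|^2)\,g_\Sigma,\qquad x\in B .
\]
It is a warped product over a hemisphere, and it would be the round metric if $\Sigma$ were the unit sphere. For a function on the base, the Hessian and the length of the gradient are given by formulae that do not depend on the choice of the fibre. Thus the functions $\rho_a=\langle a,x\rangle$, $a\in\mathbb{R}^m$, satisfy
\[
\nabla^2\rho_a=-\rho_ag,\qquad g(\nabla\rho_a,\nabla\rho_{a'})=\langle a,a'\rangle-\rho_a\rho_{a'} .
\]

\emph{The dynamics.} Write a unit vector as $(\dot{x},\dot\gamma)$, with $\dot\gamma\in T\Sigma$. Along geodesics we have $\ddot{x}=-x$, so the matrix
\[
\Gamma=\operatorname{Id}-xx^T-\dot{x}\dot{x}^T
\]
is a first integral. The vectors $N_a$ of Section 4, associated with $\rho_a$, satisfy $g(N_a,N_{a'})=\langle\Gamma a,a'\rangle$. The unit length condition reads
\[
(1-|x|^2)^2|\dot\gamma|_\Sigma^2=(1-|x|^2)(1-|\dot{x}|^2)-\langle x,\dot{x}\rangle^2=\det\Gamma .
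\]

Let $U_0\subset SM$ be the invariant open set where $x,\dot{x}$ are linearly independent and $\Gamma$ is positive definite. It is the product of an open set of pairs $(x,\dot{x})$ with the unit tangent bundle $S\Sigma$. The matrix $\Gamma$ determines $(x,\dot{x})$ up to the free action of $O(2)$. Hence $\Gamma$ is a proper submersion of $U_0$ onto a manifold of dimension $2m-1=2n-5$, with fibres $O(2)\times S\Sigma$.

The curve $\gamma$ follows a geodesic of $\Sigma$. In time $2\pi$, the pair $(x,\dot{x})$ returns to its initial value, while $\gamma$ advances by a positive length that depends only on $\Gamma$. So on each fibre, the time $2\pi$ map is the product of the identity of $O(2)$ and a positive time map of the Anosov geodesic flow of $\Sigma$. Every orbit in $U_0$ therefore has a positive Lyapunov exponent. This excludes integrability, because the differential of a flow $(\vartheta,b)\mapsto(\vartheta+t\varpi(b),b)$ grows at most linearly.

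\emph{The second metric.} Fix $v_0\in U_0$. Choose a basis $a_1,\dots,a_m$ of $\mathbb{R}^m$, orthonormal for $\Gamma(v_0)$, and put
\[
w_b=\left(\langle a_b,x\rangle,\langle a_b,\dot{x}\rangle\right)\in\mathbb{R}^2,\qquad\Gamma_{bc}=\langle\Gamma a_b,a_c\rangle=\langle a_b,a_c\rangle-\langle w_b,w_c\rangle .
\]
For a generic such basis, all $w_b(v_0)$ are non-zero and $w_1(v_0),w_2(v_0)$ are linearly independent. The $w_b$ are coordinates on the space of pairs $(x,\dot{x})$. It follows that $d\Gamma_{11},\dots,d\Gamma_{mm},d\Gamma_{12}$ are independent at $v_0$.

Let $a_*=a_1+a_2$ and $s_*=|N_{a_*}|^2=\Gamma_{11}+\Gamma_{22}+2\Gamma_{12}$, so that $s_*(v_0)=2$. We define
\[
G=\sum_{b=1}^mG_{\rho_{a_b},p_b}+G_{\rho_{a_*},p_*},\qquad p_b(s)=bs,\qquad p_*(s)=\tfrac12(s-2)^2,
\]
and we take $\widetilde{F}=F+\varepsilon G$, with $\varepsilon\neq 0$ small. By Lemma \ref{lemG}, $\mathcal{H}_G=\mu_0\operatorname{Id}+A$, where
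\begin{align*}
\mu_0&=\sum_bb\,\Gamma_{bb}+\tfrac12(s_*-2)^2,\\
A&=\sum_b2b\,N_{a_b}\otimes N_{a_b}+2(s_*-2)\,N_{a_*}\otimes N_{a_*}.
\end{align*}
The characteristic polynomial of $A$ depends only on the inner products of the $N_a$. Hence the $f_\alpha$ are polynomial functions of $\Gamma$.

The operator $A$ has rank at most $m$ on the $(m+1)$-dimensional space $\Pi$. Near $v_0$ its eigenvalues are $0,\mu_1,\dots,\mu_m$, with $\mu_b(v_0)=2b$, and the $N_{a_b}(v_0)$ are corresponding orthonormal eigenvectors. First order perturbation gives, at $v_0$,
\[
d\mu_0=\sum_bb\,d\Gamma_{bb},\qquad d\mu_b=2b\,d\Gamma_{bb}+2(\delta_{b1}+\delta_{b2})\,ds_*\quad(1\leq b\leq m).
\]
In particular, $\sum_{b\geq 1}d\mu_b-2d\mu_0=4ds_*$. So the span of $d\mu_0,\dots,d\mu_m$ contains $ds_*$ and all $d\Gamma_{bb}$, and it has dimension $m+1=n-1$.

By \eqref{eps}, the eigenvalues of $\mathcal{H}|_\Pi$ are $1+\varepsilon\mu_0$ and $1+\varepsilon(\mu_0+\mu_b)$. At $v_0$ they are distinct and have independent differentials. Thus $f_1,\dots,f_{n-1}$ are independent at $v_0$ and, by analyticity, on a dense open subset of $SM$. We complete them to a chart around $\Gamma(v_0)$, and we let $U\subset U_0$ be the preimage of this chart. \qed

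\subsection*{Proof of Theorem \ref{thm3}}
Let $v\in\mathcal{R}$. The restriction of $(f_1,\dots,f_{n-1})$ to the fibre of $SM$ is open at $v$, and its values are coefficients of polynomials with only real roots. A polynomial with a multiple real root is a limit of polynomials that have non-real roots. Hence the eigenvalues $\lambda_b$ are simple at $v$.

Let $\mathcal{D}\subset\xi_v$ be spanned by the vectors $R^kX_{f_\alpha}(v)$. For each $b$, some $df_\alpha$ is non-zero on the vertical vector $(0,e_b)\in E_b$. By \eqref{proj}, $\pi_bX_{f_\alpha}$ is then a non-zero vector of $\mathcal{D}\cap E_b$. So $\mathcal{D}$ contains a Lagrangian subspace, and $\mathcal{D}^\perp\subset\mathcal{D}$.

Suppose also that $v$ is regular in the sense of Oseledets. Write $\xi_v=E^-\oplus E^0\oplus E^+$, according to the sign of the exponents. The fields $R^kX_{f_\alpha}$ are invariant and bounded, so $\mathcal{D}\subset E^0$. The form $\omega$ is invariant and bounded, so $E^\pm\subset(E^0)^\perp$. Therefore
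\[
E^\pm\subset(E^0)^\perp\subset\mathcal{D}^\perp\subset\mathcal{D}\subset E^0,
\]
which means that $E^\pm=0$. Exponents are constant along orbits, so they vanish $\mu$-almost everywhere. By Ruelle's inequality, \cite{R78}, the entropy of $\mu$ is at most the integral of the sum of the positive exponents, hence it is zero. In the analytic case, a non-empty $\mathcal{R}$ has full Liouville measure. \qed

\subsection*{Particular cases}
Suppose first that both metrics are Riemannian. Let $L=(\det\widetilde{g}/\det g)^{1/(n+1)}\widetilde{g}^{-1}g$, and let $L_\Pi$ be its compression to $\Pi$. On $SM$, the commuting integrals of Matveev and Topalov are
\[
g\left(\operatorname{adj}(L-t)y,y\right)=\det(L_\Pi-t).
\]
We have $\widetilde{g}=gL^{-1}/\det L$, and hence $(\widetilde{F}\det L)^2=\det L_\Pi$. The dual of the metric $\widetilde{h}$ on $T_xM/\mathbb{R}y\cong\Pi$ is the restriction of $\widetilde{g}^{-1}$ to the annihilator of $y$, that is, $(\det L)L_\Pi$. This gives
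\[
\mathcal{H}|_\Pi=(\det L_\Pi)^{-1/2}L_\Pi^{-1}.
\]
So the $f_\alpha$ are functions of the Matveev--Topalov integrals, and they commute. The non-commutativity in Theorem \ref{thm1} is a purely Finslerian phenomenon.

In dimension $3$, Lemma \ref{lemiso} says more than Theorem \ref{thm2} i). The set where $\{f_1,f_2\}_0\neq 0$ does not meet $O_2$. On a dense open part of this set there is therefore a third independent first integral, and the invariant tori have dimension at most $2$. For real-analytic metrics, independence of $f_1$ and $f_2$ at a single point is enough to apply the theorem.

Finally, the number $2n-4$ in Theorem \ref{thm2} ii) is sharp also on closed manifolds, for every $n\geq 3$. On $\Sigma\times S^{n-2}$, the metrics $g=g_\Sigma+g_{S^{n-2}}$ and $\widetilde{g}=2g_\Sigma+g_{S^{n-2}}$ have the same geodesics. The eigenvalues of $\mathcal{H}|_\Pi$ are among $F/\widetilde{F}$, $2F/\widetilde{F}$ and $2(F/\widetilde{F})^3$, none of which is constant on an open set. Where both components of the velocity are non-zero, the speed along $\Sigma$ and the oriented great circle in $S^{n-2}$ provide $2n-5$ independent first integrals with compact level sets. Every such orbit has a positive Lyapunov exponent.

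\end{document}
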